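\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\pl}{\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Rates of convergence to asymptotic solutions]{Optimal rates of convergence to asymptotic solutions of convex Hamilton-Jacobi equations with Neumann type boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35B40; Secondary 35F21, 35D40, 37J51, 49L25}
\keywords{Hamilton-Jacobi equations, Neumann condition, rate of convergence, weak KAM theory, prevalence}

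\begin{abstract}
Ishii proved that solutions of a convex, coercive Hamilton-Jacobi equation with an oblique derivative condition converge to asymptotic solutions, under a one-sided strict convexity assumption. Under the same hypotheses we bound the error, uniformly in the initial data, from above and below in terms of a stability modulus of the stationary problem. When the convexity modulus is a power, the convergence is algebraic if and only if the stationary problem is H\"older stable, and our exponent is optimal. In planar domains, for every uniformly convex Hamiltonian and almost every continuous or H\"older potential, the error is $O(1/t)$, which is also optimal. Neither smoothness nor hyperbolicity is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain of $\R^n$. This paper is about the speed at which the viscosity solution of
\begin{equation}\label{CP}
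\left\{
\begin{aligned}
&u_t+H(x,Du)=0 &&\text{in }\Omega\times(0,\infty),\\
&\gamma(x)\cdot Du=g(x) &&\text{on }\pl\Omega\times(0,\infty),\\
&u(\cdot,0)=u_0 &&\text{on }\Ob
\end{aligned}
\right.
\end{equation}
approaches its long-time profile. The data $H$, $\gamma$, $g$, $u_0$ are continuous, and the following conditions are always in force.
\begin{description}
\item[(A1)] $H(x,\cdot)$ is convex for every $x\in\Ob$.
\item[(A2)] $H(x,p)\to\infty$ as $|p|\to\infty$, for every $x\in\Ob$.
\item[(A3)] $\Omega$ is of class $C^1$.
\item[(A4)] $\nu\cdot\gamma>0$ on $\pl\Omega$, where $\nu$ is the outer unit normal.
\end{description}
By \cite{IshiiKAM}, problem \eqref{CP} has a unique continuous solution, and there is exactly one constant $c$, the critical value, for which the ergodic problem
\begin{equation}\label{EP}
H(x,Dw)=c\ \text{ in }\Omega,\qquad \gamma\cdot Dw=g\ \text{ on }\pl\Omega
\end{equation}
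has a solution. We write $r_\pm=\max\{\pm r,0\}$, denote the supremum norm by $\|\cdot\|$, and state the strict convexity condition in the form used in \cite{BIM}.
\begin{description}
\item[(A5)$_\pm$] There is a modulus $\omega$, positive on $(0,\infty)$, such that
\[
H(x,p+p')\ge c+\xi\cdot p'+\omega\big((\xi\cdot p')_\pm\big)
\]
whenever $H(x,p)=c$, $\xi$ is a subgradient of $H(x,\cdot)$ at $p$, and $p'\in\R^n$.
\end{description}
We say that (A5) holds if one of (A5)$_+$ and (A5)$_-$ does. It holds \emph{with exponent} $q>1$ if moreover $\omega(r)\ge ar^q$ on $[0,1]$ for some $a>0$. Our starting point is the main theorem of \cite{Ishii}.

\begin{thm}[Ishii]\label{T0}
Assume {\rm (A5)}. For each $u_0\in C(\Ob)$, the functions $u(\cdot,t)+ct$ converge uniformly, as $t\to\infty$, to a solution $u_\infty$ of \eqref{EP}.
\end{thm}

We shall estimate the nonincreasing function
\[
e(t)=\sup_{u_0\in C(\Ob)}\|u(\cdot,t)+ct-u_\infty\|.
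\]
No bound can be common to all Hamiltonians, since $e$ may decay arbitrarily slowly even for $H=\frac12|p|^2-V(x)$ with smooth $V$ (Section \ref{S:opt}). The quantity which governs the decay is a stationary one. For $\lambda\ge0$, let $\cE_\lambda$ be the set of $\phi\in C(\Ob)$ which are subsolutions of \eqref{EP} with $c+\lambda$ in place of $c$ and supersolutions with $c-\lambda$ in place of $c$. Thus $\cE_0$ is the set of solutions of \eqref{EP}. The \emph{stability modulus} is
\[
\kappa(\lambda)=\sup_{\phi\in\cE_\lambda}\ \inf_{w\in\cE_0}\|\phi-w\|.
\]
It tends to $0$ with $\lambda$ (Section \ref{S:pre}). Fix any nondecreasing $\Lambda:(0,1]\to(0,1]$ with $\kappa(\Lambda(\ep))\le\ep$, and set
\[
\tau(\ep)=\frac{\ep}{\Lambda(\ep)},\qquad
\Theta(\ep)=\int_{\ep/2}^1\frac{dr}{\Lambda(r)},\qquad
\omega^*(\delta)=\max_{0\le r\le1}\big(\delta r-\omega(r)\big).
\]
Note that $\omega^*(\delta)=o(\delta)$ as $\delta\to0+$. Our first result has the same hypotheses as Theorem~\ref{T0}.

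\begin{thm}\label{T1}
Assume {\rm (A5)}. There is a constant $C$ such that
\begin{align}
e(t)&\le 2\ep+t\,\omega^*\big(16\tau(\ep)/t\big)&&\text{for }0<\ep\le1,\ t\ge C\Theta(\ep),\label{up}\\
e(t)&\ge\kappa(\lambda)-\lambda t&&\text{for }\lambda,t\ge0.\label{low}
\end{align}
In particular $e(t)\to0$. If {\rm (A5)} holds with exponent $q$, then for $0<\alpha\le1$ and $\beta>0$,
\begin{align}
\kappa(\lambda)=O(\lambda^\alpha)\quad&\Longrightarrow\quad e(t)=O\big(t^{-\alpha/(q-\alpha)}\big),\label{imp1}\\
e(t)=O(t^{-\beta})\quad&\Longrightarrow\quad \kappa(\lambda)=O\big(\lambda^{\beta/(1+\beta)}\big).\label{imp2}
\end{align}
The exponent in \eqref{imp1} is the best possible for every $n\ge2$, $q>1$ and $0<\alpha\le1$.
\end{thm}

The gap between \eqref{imp1} and \eqref{imp2} closes when there are enough closed optimal trajectories. Let $L(x,\xi)=\sup_p(\xi\cdot p-H(x,p))$. A \emph{path} of duration $T\ge0$ is a triple $\pi=(\eta,v,l)$, with $\eta:[0,T]\to\Ob$ Lipschitz and $v,l$ bounded and measurable, such that a.e.
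\[
\dot\eta+l\gamma(\eta)=v,\qquad l\ge0,\qquad l=0\ \text{ where }\eta\in\Omega .
\]
It goes from $\eta(0)$ to $\eta(T)$, and its \emph{action} is
\[
A(\pi)=\int_0^T\big(L(\eta,-v)+g(\eta)l\big)\,ds .
\]
A \emph{loop} is a path with $T>0$ and $\eta(0)=\eta(T)$. It is \emph{critical} if $A(\pi)+cT=0$. A point $x$ is an \emph{equilibrium} if some critical loop has $\eta\equiv x$. Two points $x,y$ are in the same \emph{class} if $w(x)-w(y)$ is independent of $w\in\cE_0$. Consider the following condition.
\begin{description}
\item[(A6)] There are $P>0$ and $Z\subset\Ob$ such that every point of $Z$ lies on a critical loop of duration at most $P$, and two solutions of \eqref{EP} which agree on $Z$ are identical.
\end{description}

\begin{thm}\label{T2}
{\rm (i)} Assume {\rm (A5)} and {\rm (A6)}. There is a constant $C$ such that
\begin{equation}\label{up2}
e(t)\le6\ep+t\,\omega^*(2P/t)\qquad\text{for }0<\ep\le1,\ t\ge C\Theta(\ep).
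\end{equation}
If {\rm (A5)} holds with exponent $q$ and $0<\beta\le1/(q-1)$, then
\[
e(t)=O(t^{-\beta})\quad\Longleftrightarrow\quad\kappa(\lambda)=O\big(\lambda^{\beta/(1+\beta)}\big).
\]

{\rm (ii)} If $n=1$, then {\rm (A6)} holds. If $n=2$, then a critical loop exists, and {\rm (A6)} holds provided that either there is no equilibrium or only finitely many classes meet critical loops.
\end{thm}

The next two theorems give rates in which $\kappa$ no longer appears.

\begin{thm}\label{T3}
Assume {\rm (A5)} with exponent $q$. Let $\Gamma$ be the union of the ranges of finitely many critical loops. Suppose that, for some $a>0$ and $k>1$, problem \eqref{EP} with $c-a\dist(x,\Gamma)^k$ in place of $c$ has a subsolution. Then
\[
e(t)=O\big(t^{-1/(\max\{k,q\}-1)}\big).
\]
\end{thm}

We call $H$ \emph{locally uniformly convex} if for each ball there is $a>0$ such that $H(x,p)-a|p|^2$ is convex in $p$ on that ball for all $x$. Then (A5)$_\pm$ hold with exponent $2$, whatever the value of $c$. For $\sigma\ge0$ let $C^\sigma$ be the usual Banach space of functions on $\R^n$ with finite $C^\sigma$ norm. ``Almost every'' is meant in the sense of prevalence \cite{HSY}: the property holds on a Borel set $G\subset C^\sigma$, and some compactly supported probability measure gives full measure to every translate of $G$. Such a set $G$ is dense.

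\begin{thm}\label{T4}
Let $H$ be locally uniformly convex. For $f\in C^\sigma$ consider one of the following problems:
\begin{itemize}
\item[(I)] problem \eqref{CP} with $H-f$ in place of $H$;
\item[(II)] problem \eqref{CP} with $g+f$ in place of $g$, where $n\ge2$ and $H$ is independent of $x$.
\end{itemize}

{\rm (i)} If $n\le2$ and $0\le\sigma<1$, then $e(t)=O(1/t)$ for almost every $f\in C^\sigma$. For $n=2$, this cannot be improved to $o(1/t)$ in either problem.

{\rm (ii)} Let $n$ and $\sigma$ be arbitrary. Put $n'=n$ for {\rm (I)} and $n'=n-1$ for {\rm (II)}, and let $0<\beta<1/(2(n'+\sigma)-1)$. Then $e(t)=O(t^{-\beta})$ for almost every $f\in C^\sigma$.
\end{thm}

Part (ii) is a by-product of the proof of (i), and its exponent is not claimed to be sharp. We have not been able to decide whether (i) extends to $n\ge3$ or to $\sigma\ge1$.

Convergence on manifolds without boundary was established in \cite{NR,Fathi,BS,DS}. Conditions of type (A5) come from \cite{BS,II}. For the Neumann problem, Theorem \ref{T0} was complemented by Barles and Mitake \cite{BM} and by Barles, Ishii and Mitake \cite{BIM}, who allow certain nonconvex Hamiltonians and, in the latter paper, nonlinear boundary operators. These results are qualitative.

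The rates in the literature that are closest to ours concern smooth Tonelli Hamiltonians on closed manifolds with an Aubry set of prescribed form. Iturriaga and S\'anchez-Morgado \cite{ISM} proved exponential convergence when it consists of hyperbolic fixed points. Wang and Yan \cite{WY} showed by an example that a hyperbolic periodic orbit can prevent any rate better than $1/t$. Chen and Zhu \cite{CZ} recently obtained the optimal rate $1/t$ for finitely many hyperbolic orbits, by constructing a quadratically strict subsolution. The case $k=q=2$ of Theorem \ref{T3} is a nonsmooth Neumann counterpart of their estimate, and the form of its hypothesis is taken from their work. Generic hyperbolicity on surfaces, in the sense of Baire and for smooth Hamiltonians, is studied in \cite{CFR}. Under (A1)--(A4) there is no Hamiltonian flow to which such methods could be applied.

Several of our tools are borrowed. The change of speed along optimal paths is that of \cite{DS,II,Ishii}. What we add to it is Proposition \ref{window}, which replaces a compactness argument of \cite{Ishii} by an estimate. Entrance times and curve cutting, as in Section \ref{S:stab}, have been used for the vanishing discount problem; see \cite{Ni} and its references. Theorem \ref{T2} (ii) is of Poincar\'e--Bendixson type; see \cite{CMP} for closed minimizing orbits of smooth systems on surfaces. The probabilistic step in Section \ref{S:ae} is a variant of the isolation lemma of \cite{MVV}. Random perturbations on many scales are used in ergodic optimization in \cite{BZ,DLZ}, and prevalence in Mather theory in \cite{Bernard}.

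Unless stated otherwise, we subtract $c$ from $H$ and so assume that $c=0$. Section \ref{S:pre} collects preliminaries, and Section \ref{S:main} proves the estimates of Theorems \ref{T1} and \ref{T2}. Section \ref{S:loop} constructs critical loops. Sections \ref{S:stab} and \ref{S:ae} prove the estimates of Theorems \ref{T3} and \ref{T4}. All assertions of optimality are proved in Section \ref{S:opt}.

\section{Preliminaries}\label{S:pre}

Write $S(t)u_0=u(\cdot,t)$. We use three known facts. The first two are \cite[Theorems 3.4, 5.1 and 7.3]{IshiiKAM}, in the form recalled in \cite{Ishii}, and the third is \cite[Theorem 2.1]{Ishii}.
\begin{description}
\item[(F1)] The comparison principle holds for \eqref{CP}, and $S(t)u_0(x)$ is the infimum of $A(\pi)+u_0(\eta(t))$ over all paths of duration $t$ starting at $x$. This does not require $c=0$.
\item[(F2)] For $w\in\cE_0$ and $x\in\Ob$ there is a path on $[0,\infty)$ starting at $x$, with $v,l$ bounded, such that $A(\pi|_{[0,t]})=w(x)-w(\eta(t))$ for all $t>0$. We call it a \emph{ray} of $w$.
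\item[(F3)] For a subsolution $w$ of \eqref{EP} and a path $\pi$ there is a bounded measurable $p$ such that, a.e., $(w\circ\eta)'=p\cdot\dot\eta$, $H(\eta,p)\le0$, and $\gamma(\eta)\cdot p\le g(\eta)$ where $\eta\in\pl\Omega$.
\end{description}
By (F1), the semigroup $S(t)$ is monotone and nonexpansive, and it commutes with infima and with the addition of constants. A subsolution $w$ of \eqref{EP} satisfies $w\le S(t)w$, and hence
\begin{equation}\label{dom}
w(x)-w(y)\le A(\pi)\qquad\text{for every path $\pi$ from $x$ to $y$.}
\end{equation}
A path is \emph{calibrated} if equality holds for some $w\in\cE_0$. Critical loops and finite pieces of rays are calibrated.

By (A1), (A2) and compactness, $H(x,p)\ge r|p|-C$ for some $r\in(0,1]$ and $C>0$. So $L$ is bounded for $|\xi|\le r$. By (A3), any $x,y\in\Ob$ are joined in $\Ob$ by a curve of length at most $C|x-y|$. Run at speed $r$, it gives a path with $l=0$ and $|v|\le1$ whose duration and action are both at most $K|x-y|$, for a constant $K$. We call this path a \emph{link}, and we set $t_0=K\diam\Omega$.

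Fix $w\in\cE_0$. Following a link to a minimum point of $u_0$ and resting there, we find $u(\cdot,t_0)\le\min u_0+C$. Also $u(\cdot,t_0)\ge\min u_0-\osc w$ by \eqref{dom}. Thus $u(\cdot,t_0)$ is within a fixed distance of $\cE_0$. Under (A5), nonexpansiveness then gives a constant $M\ge1$ such that
\begin{equation}\label{M}
e(t)\le M\qquad\text{for }t\ge t_0 .
\end{equation}

\begin{lem}\label{Elam}
A function $\phi\in C(\Ob)$ belongs to $\cE_\lambda$ if and only if $\|S(t)\phi-\phi\|\le\lambda t$ for all $t\ge0$.
\end{lem}

\begin{proof}
If $\phi\in\cE_\lambda$, compare $S(t)\phi$ with $\phi\pm\lambda t$. Conversely, the inequality makes $U(\cdot,t)=S(t)\phi$ a $\lambda$-Lipschitz function of $t$. Every test function touching $U$ at a positive time therefore has time derivative in $[-\lambda,\lambda]$ there. Using test functions $\psi(x)\pm(t-s)^2/\ep$ and letting $\ep\to0$, we get $U(\cdot,s)\in\cE_\lambda$ for $s>0$. Now let $s\to0$.
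\end{proof}

Lemma \ref{Elam} and the links show that the functions in $\cE_\lambda$ are $(1+\lambda)K$-Lipschitz. Hence $\kappa$ is finite, and $\kappa(0+)=0$ by the Arzel\`a--Ascoli theorem and the stability of viscosity solutions.

Let $d(x,y)$ be the infimum of the actions of all paths from $x$ to $y$. It satisfies the triangle inequality, and
\[
w(x)-w(y)\le d(x,y)\le K|x-y|
\]
for every subsolution $w$. If $z$ lies on a critical loop, then
\begin{equation}\label{dsol}
d(\cdot,z)\in\cE_0 .
\end{equation}
Indeed, $S(t)d(\cdot,z)\ge d(\cdot,z)$ by the triangle inequality. The reverse inequality holds because a path ending at $z$ can be prolonged beyond time $t$, at no cost, by repeating the loop.

The next lemma makes explicit the modulus in \cite[Lemma 4.4]{II} and \cite[Section 3]{Ishii}. Set $\delta_*=\min\{\omega(1),1/2\}$.

\begin{lem}\label{speed}
Assume {\rm (A5)$_\pm$}. Let $\pi$ be a calibrated path of duration $T=(1\pm\delta)t$, where $t>0$ and $0\le\delta\le\delta_*$. Then there is a path of duration $t$, with the same end points, whose action is at most $A(\pi)+t\omega^*(\delta)$.
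\end{lem}

\begin{proof}
Take $p$ from (F3) for the solution which calibrates $\pi$. Almost everywhere,
\[
L(\eta,-v)+gl\ \ge\ -p\cdot v-H(\eta,p)+gl\ \ge\ -p\cdot\dot\eta .
\]
The two extreme terms have the same integral, so equality holds a.e. Thus $H(\eta,p)=0$, the vector $\xi=-v$ is a subgradient of $H(\eta,\cdot)$ at $p$, and $L(\eta,\xi)=\xi\cdot p$.

The function $G(p')=H(\eta,p+p')-\xi\cdot p'$ is convex and nonnegative, and $G(0)=0$. With $\theta=1\pm\delta$ and $r=\pm\xi\cdot p'$,
\[
\theta\xi\cdot(p+p')-H(\eta,p+p')=\theta L(\eta,\xi)+\delta r-G(p').
\]
If $0\le r\le1$, then $\delta r-G(p')\le\omega^*(\delta)$. The same quantity is nonpositive if $r<0$. It is also nonpositive if $r>1$, since then $G(p')\ge rG(p'/r)\ge r\omega(1)$. Hence $L(\eta,\theta\xi)\le\theta L(\eta,\xi)+\omega^*(\delta)$, and $s\mapsto(\eta(\theta s),\theta v(\theta s),\theta l(\theta s))$ is the required path.
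\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2} (i)}\label{S:main}

We assume (A5) in this section. Since $\Lambda$ is nondecreasing and at most $1$,
\begin{equation}\label{Theta}
\Theta(\ep)\ge\tfrac12,\qquad \sum_{j\ge0,\ 2^j\ep\le1}\tau(2^j\ep)\le2\Theta(\ep).
\end{equation}

\begin{prop}\label{window}
Let $0<\ep\le1$ and $t_1=(2t_0+64M)\Theta(\ep)$. For every $u_0$ and every $x\in\Ob$,
\begin{align}
&u(x,t)\ge u_\infty(x)-2\ep&&\text{for all }t\ge t_1,\label{w1}\\
&u(x,s)\le u_\infty(x)+2\ep&&\text{for some }s\in[t_1,t_1+8\tau(\ep)].\label{w2}
\end{align}
\end{prop}

\begin{proof}
Let $\mathcal P(T,\ep,\lambda)$ be the following statement: for all $x\in\Ob$ and $t\ge T$, we have $u(x,t)\ge u_\infty(x)-2\ep$, and $u(x,s)\le u_\infty(x)+2\ep$ for some $s\ge0$ with $|s-t|\le4\ep/\lambda$. We claim that if $0<\lambda\le\lambda'$ and $\kappa(\lambda)\le\ep$, then
\begin{equation}\label{step}
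\mathcal P(T,\ep',\lambda')\quad\Longrightarrow\quad\mathcal P(T+16\ep'/\lambda,\ep,\lambda).
\end{equation}

Put $R=8\ep'/\lambda$ and, for $t\ge T+R$,
\[
U(x,t)=\inf_{s\ge T}\big(u(x,s)+\lambda|t-s|\big).
\]
The time $s$ provided by $\mathcal P(T,\ep',\lambda')$ shows that $U\le u_\infty+6\ep'$. Every $s\ge T$ with $|s-t|>R$ gives a value larger than $u_\infty(x)+6\ep'$. Therefore
\[
U(x,t)=\min_{|r|\le R}\big(u(x,t+r)+\lambda|r|\big).
\]
By the second formula, $S(h)U(\cdot,t)=U(\cdot,t+h)$, and this tends to $u_\infty$ as $h\to\infty$. By the first, $U$ is $\lambda$-Lipschitz in $t$. So $U(\cdot,t)\in\cE_\lambda$ by Lemma \ref{Elam}. For each $w\in\cE_0$, nonexpansiveness gives $\|u_\infty-w\|\le\|U(\cdot,t)-w\|$. It follows that
\[
\|U(\cdot,t)-u_\infty\|\le2\kappa(\lambda)\le2\ep\qquad\text{for }t\ge T+R .
\]
In particular $u\ge U\ge u_\infty-2\ep$ for $t\ge T+R$. If $t\ge T+2R$, a minimizing time $s$ for $U(x,t)$ satisfies $s\ge T+R$, so that
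\[
u_\infty(x)-2\ep+\lambda|t-s|\le u(x,s)+\lambda|t-s|\le u_\infty(x)+2\ep .
\]
This proves \eqref{step}.

By \eqref{M}, $\mathcal P(t_0,M,1)$ holds. Let $\ep_j=2^j\ep$ and choose $J$ with $1/2<\ep_J\le1$. Apply \eqref{step} to pass to the pairs $(\ep_j,\Lambda(\ep_j))$, for $j=J,J-1,\dots,0$ in turn. Step $j$ increases $T$ by at most $32M\tau(\ep_j)$. By \eqref{Theta} we arrive at $\mathcal P(t_1,\ep,\Lambda(\ep))$. This contains \eqref{w1}, and it gives \eqref{w2} on taking $t=t_1+4\tau(\ep)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Write $\tau=\tau(\ep)$. By \eqref{Theta} we can choose $C$ so that $t\ge C\Theta(\ep)$ implies $t\ge2(t_1+8\tau)$ and $16\tau/t\le\delta_*$. Fix such a $t$, a point $x$, and a ray of $u_\infty$ starting at $x$. Set
\[
T=t-t_1\ \text{ under (A5)$_+$},\qquad T=t-t_1-8\tau\ \text{ under (A5)$_-$}.
\]
Let $s$ be given by \eqref{w2} at the point $y=\eta(T)$. Then $T=(1\pm\delta)(t-s)$ with $0\le\delta\le16\tau/t$. By Lemma \ref{speed} and (F1),
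\[
u(x,t)\le u_\infty(x)-u_\infty(y)+t\omega^*(16\tau/t)+u(y,s)
\le u_\infty(x)+2\ep+t\omega^*(16\tau/t).
\]
Together with \eqref{w1}, this is \eqref{up}. Since $\omega^*(\delta)=o(\delta)$, we get $e(t)\to0$.

If $u_0\in\cE_\lambda$, then $\|u_0-u_\infty\|\le\lambda t+e(t)$ by Lemma \ref{Elam}. This is \eqref{low}, and the choice $t=\lambda^{-1/(1+\beta)}$ gives \eqref{imp2}.

Now let (A5) hold with exponent $q$, so that $\omega^*(\delta)\le C\delta^{q/(q-1)}$. Suppose that $\kappa(\lambda)\le C_0\lambda^\alpha$ on $[0,1]$, with $C_0\ge1$, and take $\Lambda(\ep)=(\ep/C_0)^{1/\alpha}$. For $\ep=t^{-\alpha/(q-\alpha)}$ we have
\[
\tau=O\big(t^{(1-\alpha)/(q-\alpha)}\big),\qquad\Theta(\ep)=O(\tau\log t)=o(t).
\]
So \eqref{up} applies for large $t$. Since $t(\tau/t)^{q/(q-1)}=O(\ep)$, we obtain \eqref{imp1}. The optimality is Proposition \ref{ex1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} {\rm (i)}]
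By \eqref{dsol}, the function $\inf_{z\in Z}(u_\infty(z)+d(\cdot,z))$ is a solution of \eqref{EP}. It agrees with $u_\infty$ on $Z$, and hence everywhere. Given $x$, choose $z\in Z$ with
\[
u_\infty(z)+d(x,z)\le u_\infty(x)+\ep .
\]

Consider the initial function $K|\cdot-z|$. The corresponding limit is at most $d(\cdot,z)$, because paths ending at $z$ can be prolonged at no cost. By \eqref{w2} and (F1) there is a path $\pi$ from $x$ to some point $y$, of duration at most $t_1+8\tau(\ep)$, with $A(\pi)+K|y-z|\le d(x,z)+3\ep$. Adding a link, we get a path from $x$ to $z$ of action at most $d(x,z)+3\ep$ and of duration $s_1\le t_1+8\tau(\ep)+t_0$. Again by \eqref{w2}, $u(z,s_2)\le u_\infty(z)+2\ep$ for some $s_2\le t_1+8\tau(\ep)$.

If $C$ is large and $t\ge C\Theta(\ep)$, then $t'=t-s_1-s_2\ge t/2$ and $2P/t\le\delta_*$. Repeat the critical loop through $z$ so that its total duration $T$ satisfies $0\le\pm(T-t')\le P$. Lemma \ref{speed} turns it into a loop at $z$ of duration $t'$ and action at most $t\omega^*(2P/t)$. Therefore
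\[
u(x,t)\le d(x,z)+3\ep+t\omega^*(2P/t)+u(z,s_2)\le u_\infty(x)+6\ep+t\omega^*(2P/t).
\]
With \eqref{w1}, this proves \eqref{up2}.

If $\kappa(\lambda)=O(\lambda^{\beta/(1+\beta)})$, we may take $\Lambda(\ep)$ proportional to $\ep^{1+1/\beta}$. Then $\Theta(\ep)=O(\ep^{-1/\beta})$. Choosing for $\ep$ a large multiple of $t^{-\beta}$, we get $e(t)=O(t^{-\beta}+t^{-1/(q-1)})$. The converse is \eqref{imp2}.
\end{proof}

\section{An existence result for critical loops}\label{S:loop}

Condition (A5) is not needed in this section.

\begin{thm}\label{PB}
Let $F\subset\Ob$ be a compact set containing no equilibrium. If $n=1$, no ray stays in $F$. If $n=2$, there is $P>0$ such that, for every ray staying in $F$, the closure of its range meets a critical loop of duration at most $P$.
\end{thm}

\begin{lem}\label{field}
For $F$ as above there are $\theta>0$ and $Q\in C_c^\infty(\R^n,\R^n)$ such that every path in $F$, of duration $T$, satisfies
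\begin{equation}\label{Q}
\theta T\le A(\pi)+\int_0^TQ(\eta)\cdot\dot\eta\,ds .
\end{equation}
\end{lem}

\begin{proof}
Let $x\in F$. We claim that there is $p$ with $H(x,p)<0$ and, if $x\in\pl\Omega$, with $\gamma(x)\cdot p<g(x)$. Suppose not. If $x\in\Omega$, then $L(x,0)\le0$. If $x\in\pl\Omega$, then $H(x,\cdot)\ge0$ on the half-space $\{\gamma(x)\cdot p\le g(x)\}$. By the multiplier rule for convex programs there is $l\ge0$ such that $H(x,p)+l(\gamma(x)\cdot p-g(x))\ge0$ for all $p$. This says that $L(x,-l\gamma(x))+lg(x)\le0$. In both cases we have a loop with $\eta\equiv x$ and nonpositive action. It is critical by \eqref{dom}, a contradiction.

A partition of unity and (A1) now give $Q$ and $\theta$ with $H(x,Q(x))\le-\theta$ on $F$ and $\gamma\cdot Q\le g$ on $F\cap\pl\Omega$. Along a path in $F$ we get $L(\eta,-v)+gl\ge\theta-Q\cdot v+gl\ge\theta-Q\cdot\dot\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PB}]
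Let $(\eta,v,l)$ be a ray of $w\in\cE_0$ staying in $F$. If $n=1$, both terms on the right of \eqref{Q} are bounded independently of $T$, which is impossible. So let $n=2$.

By a \emph{circuit} we mean an oriented closed curve made of finitely many arcs of $\eta$, run forward, and straight segments with end points on $\eta$. Let $T>0$ be the total duration of its arcs and $\ell$ the total length of its segments. The action of an arc is the decrease of $w$ along it, and $w$ is $K$-Lipschitz. So the actions of the arcs add up to at most $K\ell$. By \eqref{Q},
\begin{equation}\label{circ}
\theta T\le C_1\ell+\Big|\oint Q\cdot dx\Big|,\qquad C_1=K+\|Q\| .
\end{equation}
If the circuit is a Jordan curve and $\ell\le\diam\Omega$, Green's formula yields
\begin{equation}\label{Tup}
T\le P:=1+\theta^{-1}\big(C_1\diam\Omega+\|\curl Q\|_{L^1}\big).
\end{equation}
For any circuit, the integral in \eqref{circ} is $O((T+\ell)^2)$, since $Q$ and $\eta$ are Lipschitz and constant fields integrate to zero. Hence there is $T_*\in(0,1]$, depending on the ray, such that
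\begin{equation}\label{Tlow}
T\ge T_*\qquad\text{whenever }\ell\le T\min\{1,\theta/(2C_1)\}.
\end{equation}

Suppose first that $\eta$ is not injective on some bounded interval. By \eqref{Tlow} and compactness, among the pairs $s<s'$ in the closed interval with $\eta(s)=\eta(s')$ there is one with least $s'-s$. It gives a critical loop which is a Jordan curve, and \eqref{Tup} applies.

Suppose now that $\eta$ is injective. We claim that there is a sequence of circuits with
\begin{equation}\label{seq}
T_*\le T\le P,\qquad\ell\to0 .
\end{equation}
If $\eta(s)$ converges as $s\to\infty$, close the arcs $\eta|_{[i,i+1]}$ by segments. Otherwise some coordinate of $\eta$ has different lower and upper limits. By the area formula, almost every value between them is taken only finitely often in bounded time intervals. So there is a line which $\eta$ meets exactly at times $s_0<s_1<\cdots$, with $s_i\to\infty$.

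Fix $i$. Take the arcs $\eta|_{[s_{j-1},s_j]}$, $1\le j\le i$, and the segment from $\eta(s_i)$ to $\eta(s_0)$, subdivided at those points $\eta(s_j)$, $j\le i$, which lie on it. They form a finite directed graph embedded in the plane, with equal in-degree and out-degree at each vertex. Such a graph is a union of edge-disjoint simple directed cycles. Each cycle contains an arc, and so is a circuit and a Jordan curve. Their durations add up to $s_i-s_0$, and their lengths $\ell$ to at most $\diam\Omega$. One of them therefore has $\ell/T\le\diam\Omega/(s_i-s_0)$. Letting $i\to\infty$ and using \eqref{Tup} and \eqref{Tlow}, we obtain \eqref{seq}.

Replace the segments of these circuits by links. We get loops based at points of $\eta$, with duration $T+O(\ell)$, action at most $2K\ell$, and uniformly bounded controls $v,l$. Extend them to a common interval by resting at the end point. Along a subsequence, the durations converge to a number in $[T_*,P]$, the curves converge uniformly, and the controls converge weakly-$*$ in $L^\infty$.

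The limit is a loop. Indeed, the equation $\dot\eta+l\gamma(\eta)=v$ passes to the limit, and on a compact time interval on which the limit curve is in $\Omega$, the functions $l$ eventually vanish. Since $L$ is lower semicontinuous, bounded below and convex in $\xi$, the action is lower semicontinuous under this convergence \cite{Ioffe}. So the limit loop has nonpositive action, and it is critical by \eqref{dom}. Its base point lies in the closure of the range of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} {\rm (ii)}]
Suppose that a set $Z$ meets the closure of the range of every ray, and that $w_1,w_2\in\cE_0$ agree on $Z$. Along a ray of $w_1$ starting at $x$, \eqref{dom} gives $(w_2-w_1)(x)\le(w_2-w_1)(\eta(s))$ for all $s$. Hence $w_2\le w_1$, and by symmetry $w_1=w_2$.

Apply Theorem \ref{PB} to the closure of the range of a ray. For $n=1$ it shows that we may take for $Z$ the set of equilibria. This gives (A6), since every piece of a constant critical loop is again critical. For $n=2$ it shows that we may take the set of all points on critical loops, which is therefore nonempty. If this set meets only finitely many classes, keep one of its points in each; the difference of two solutions is constant on a class, so (A6) follows. If there is no equilibrium, apply Theorem \ref{PB} with $F=\Ob$.
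\end{proof}

\section{A stability result}\label{S:stab}

We say that a path of duration $T$ \emph{avoids} a set $B$ if $\eta(s)\notin B$ for $0<s<T$. The following criterion uses only (A1)--(A4).

\begin{thm}\label{crit}
Let $k>1$, $N\in\mathbb N$ and $R>1$ satisfy $R^{k-1}\ge2(N+1)$, and set $\delta_j=R^{-j}$. Let $\rho\ge d$ be a bounded function on $\Ob\times\Ob$, and let $C_0\ge1$ and $j_0\ge0$. Suppose that for each $j\ge j_0$ there are nonempty closed sets $B_j^1,\dots,B_j^N\subset\Ob$, with union $B_j$, such that:
\begin{itemize}
\item[(a)] if $x,y\in B_j^i$, some path $\pi$ from $x$ to $y$ has duration at most $C_0$ and satisfies $A(\pi)+\rho(y,x)\le C_0\delta_j$;
\item[(b)] every path $\pi$ from $x$ to $y$, of duration $T$, which avoids $B_j$ satisfies $A(\pi)+\rho(y,x)\ge\delta_j^kT$.
\end{itemize}
Then there are $C,\theta>0$ such that, for $j\ge j_0$, $0\le\lambda\le\theta\delta_j^k$, $\phi\in\cE_\lambda$ and any points $z_i\in B_j^i$,
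\begin{equation}\label{rep}
\Big\|\phi-\min_{1\le i\le N}\big(\phi(z_i)+d(\cdot,z_i)\big)\Big\|\le C\delta_j .
\end{equation}
\end{thm}

We make three observations first. By (a),
\begin{equation}\label{cell}
0\le d(x,y)+d(y,x)\le d(x,y)+\rho(y,x)\le C_0\delta_j\qquad\text{for }x,y\in B_j^i .
\end{equation}
Next, define the \emph{excess} of a path from $x$ to $y$ by $X(\pi)=A(\pi)-d(x,y)\ge0$. By the triangle inequality, each piece of $\pi$ has excess at most $X(\pi)$.

Finally, for each $j$ a path splits into at most $N$ \emph{returns}, which are pieces with both ends in one set $B_j^i$, and at most $N+1$ pieces which avoid $B_j$. To see this, cut the path at its first visit to $B_j$, say in $B_j^i$, and at its last visit to that $B_j^i$. Then repeat with the rest of the path and the remaining sets.

\begin{lem}\label{hit}
There is $C_1\ge1$ such that every path which avoids $B_j$ has duration
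\[
T\le C_1\big(X(\pi)+\delta_j\big)\delta_j^{-k}.
\]
\end{lem}

\begin{proof}
For $j=j_0$ this follows from (b), with $C_1$ large, because $d$ and $\rho$ are bounded. We also take $C_1\ge2NC_0R$ and argue by induction. Let $j>j_0$ and $X=X(\pi)$, and split $\pi$ at level $j-1$. By (b) and \eqref{cell}, each return lasts at most $(X+C_0R\delta_j)\delta_j^{-k}$. By the induction hypothesis, each other piece lasts at most
\[
C_1(X+R\delta_j)(R\delta_j)^{-k}\le C_1R^{1-k}(X+\delta_j)\delta_j^{-k}.
\]
Since $NC_0R+(N+1)C_1R^{1-k}\le C_1$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Put $\theta=1/(2C_1)$ and $\delta=\delta_j$. Given $x,y$, take a path from $x$ to $y$ of excess at most $\delta$. Split it at level $j$ and replace each return by a path given by (a). Each replacement has excess at most $C_0\delta$, by (a) and \eqref{cell}. So the new path has action at most $d(x,y)+(1+NC_0)\delta$. By Lemma \ref{hit}, its duration is at most $NC_0+2(N+1)C_1\delta^{1-k}$. Lemma \ref{Elam} and (F1) now give a constant $C_2$ such that
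\begin{equation}\label{sub}
\phi(x)-\phi(y)\le d(x,y)+C_2\delta\qquad\text{for all }x,y\in\Ob .
\end{equation}
This is one half of \eqref{rep}.

For the other half, set $T=2C_1(C_2+3)\delta^{1-k}$, so that $\lambda T\le(C_2+3)\delta$. Given $x$, Lemma \ref{Elam} and (F1) provide a path $\pi$ of duration $T$ starting at $x$ with
\[
A(\pi)+\phi(\eta(T))\le\phi(x)+\lambda T+\delta .
\]
By \eqref{sub}, $X(\pi)\le\lambda T+(C_2+1)\delta$. If $\pi$ avoided $B_j$, Lemma \ref{hit} would give $T\le T/2+C_1(C_2+2)\delta^{1-k}<T$. Hence $y=\eta(s)\in B_j^i$ for some $s$ and $i$, and
\[
\phi(x)+\lambda T+\delta\ge d(x,y)+S(T-s)\phi(y)\ge d(x,y)+\phi(y)-\lambda T .
\]
By \eqref{sub} and \eqref{cell}, $\phi(z_i)+d(x,z_i)\le\phi(y)+d(x,y)+(C_2+C_0)\delta$. These two inequalities complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\Gamma_1,\dots,\Gamma_N$ be the ranges of the loops, and let $\psi$ be the given subsolution. Choose $R$ as in Theorem \ref{crit}, and set
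\[
\rho=d,\qquad B_j^i=\{x\in\Ob:\dist(x,\Gamma_i)\le a^{-1/k}\delta_j\}.
\]
Let $x,y\in B_j^i$. Join them by two links and an arc of the $i$-th loop, and estimate $d(y,x)$ by two links and the complementary arc. The actions of the two arcs cancel, so (a) holds.

Next apply (F1) to the Hamiltonian $H+a\dist(\cdot,\Gamma)^k$. For a path from $x$ to $y$ which avoids $B_j$ we get
\[
A(\pi)-\delta_j^kT\ge\psi(x)-\psi(y)\ge-d(y,x),
\]
which is (b).

Use \eqref{rep} with fixed points $z_i\in\Gamma_i$. The minimum there is a solution by \eqref{dsol}. Taking the largest $j$ with $\lambda\le\theta\delta_j^k$, we get $\kappa(\lambda)=O(\lambda^{1/k})$. Taking $\lambda=0$ and $j\to\infty$, we get (A6) with $Z=\{z_1,\dots,z_N\}$. Theorem \ref{T2} (i) now applies with $\beta=1/(\max\{k,q\}-1)$.
\end{proof}

\section{Proof of Theorem \ref{T4}}\label{S:ae}

Set $Y=\Ob$ and $l_*=1$ for problem (I), and $Y=\pl\Omega$ and $l_*=l$ for problem (II). For $f\in C(Y)$, let $-m(f)$ be the critical value of the perturbed problem. Then
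\begin{equation}\label{mf}
m(f)=\inf_{\text{loops}}\ \frac1T\Big(A(\pi)+\int_0^Tf(\eta)\,l_*\,ds\Big),
\end{equation}
where $A$ is the unperturbed action. One inequality follows from \eqref{dom}, and the other by closing a long piece of a ray with a link.

Thus $m$ is finite, concave and nondecreasing on $C(Y)$. Being monotone, it is bounded on bounded sets, and so it is continuous. At each $f$ it has a supergradient $\mu\in C(Y)^*$, and
\begin{equation}\label{mass}
m(f+1)-m(f)\le\mu(1)\le m(f)-m(f-1).
\end{equation}

Fix $\sigma<\sigma_1<\sigma_2$ and $R$ with $R^{\sigma_2}\ge4$. For $j\ge1$ put $\delta_j=R^{-j}$ and $h_j=j^{-2}\delta_j^{\sigma_1}$. Choose $0\le\zeta\in C_c^\infty(\R^n)$ with $\sum_{i\in\mathbb Z^n}\zeta(\cdot-i)=1$, and set $\zeta_{ji}(x)=\zeta(x/\delta_j-i)$. We keep only those $i$ for which $\supp\zeta_{ji}$ meets $Y$. There are $O(\delta_j^{-n'})$ of them. Define
\[
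\Delta_{ji}^\pm(f)=\pm\frac{m(f\pm h_j\zeta_{ji})-m(f)}{h_j},
\]
so that
\begin{equation}\label{quot}
0\le\Delta_{ji}^+(f)\le\mu(\zeta_{ji})\le\Delta_{ji}^-(f)=\Delta_{ji}^+(f-h_j\zeta_{ji}).
\end{equation}

\begin{lem}\label{iso}
For almost every $f\in C^\sigma$,
\begin{equation}\label{good}
\lim_{j\to\infty}\sum_i\big(\Delta_{ji}^-(f)-\Delta_{ji}^+(f)\big)=0 .
\end{equation}
\end{lem}

\begin{proof}
Condition \eqref{good} defines a Borel set, since $m$ is continuous. Let $\xi_{ji}$ be independent random variables with density $\frac12\exp(-|\xi|)$, and let
\[
W=\sum_j\delta_j^{\sigma_1}\sum_i\xi_{ji}\zeta_{ji}.
\]
The $C^\sigma$ norm of the $j$-th term is at most $C\delta_j^{\sigma_1-\sigma}\max_i|\xi_{ji}|$, and $\mathbb E\max_i|\xi_{ji}|\le Cj$. So the series converges almost surely in a separable closed subspace of $C^\sigma$. Its law is therefore tight, and can be conditioned on a compact set of positive measure. It thus suffices to prove that, for each fixed $f_0\in C^\sigma$, the function $f=f_0+W$ satisfies \eqref{good} almost surely.

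Fix $r\in\mathbb N$ and put $\chi(W)=(r-\|W\|)_+$. Subtracting $h_j\zeta_{ji}$ from $W$ shifts $\xi_{ji}$ by $j^{-2}$, which changes its density by a factor at most $\exp(j^{-2})$. By the last identity in \eqref{quot},
\[
\mathbb E\big[\chi(W)\Delta_{ji}^-(f)\big]\le\exp(j^{-2})\,\mathbb E\big[\chi(W+h_j\zeta_{ji})\Delta_{ji}^+(f)\big].
\]
Here $\chi(W+h_j\zeta_{ji})$ is at most $\chi(W)+h_j$, and it vanishes unless $\|W\|\le r+1$. On that event, $\sum_i\Delta_{ji}^+(f)$ is bounded by a constant depending on $r$ and $f_0$ but not on $j$, by \eqref{quot} and \eqref{mass}. Summing over $i$, we obtain
\[
\mathbb E\Big[\chi(W)\sum_i\big(\Delta_{ji}^-(f)-\Delta_{ji}^+(f)\big)\Big]\le Cj^{-2}.
\]
The integrands are nonnegative and the bound is summable in $j$. So \eqref{good} holds almost surely on $\{\|W\|<r\}$, for every $r$.
\end{proof}

\begin{lem}\label{holder}
Let $f$ satisfy \eqref{good} and $m(f+1)>m(f)$. Then the perturbed ergodic problem has a unique solution up to constants, and $\kappa(\lambda)=O(\lambda^{1/(n'+\sigma_2)})$. If this problem has a critical loop, $n'$ may be replaced by $1$.
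\end{lem}

\begin{proof}
By \eqref{mass}--\eqref{good}, $\sum_i\Delta_{ji}^+(f)\to\mu(1)>0$. The sum has $O(\delta_j^{-n'})$ terms. If there is a critical loop, then \eqref{mf} shows that $\Delta_{ji}^+(f)=0$ unless $\supp\zeta_{ji}$ meets that loop. The loop has finite length, so only $O(\delta_j^{-1})$ terms are then nonzero.

Put $k=n'+\sigma_2$, or $k=1+\sigma_2$ in the second case. For each large $j$, the largest term of the sum has an index $i=i(j)$ such that
\[
m(f+h_j\zeta_{ji})-m(f)=h_j\Delta^+_{ji}(f)\ge\delta_j^k .
\]
From now on let $A$, $d$ and $K$ refer to the perturbed problem, normalized to have critical value $0$. By \eqref{mf}, every loop satisfies
\[
A(\pi)+h_j\int_0^T\zeta_{ji}(\eta)\,l_*\,ds\ge\delta_j^kT .
\]
Let $B_j=\Ob\cap\supp\zeta_{ji}$. Take a path from $x$ to $y$ which avoids $B_j$, and close it by a link. Since $h_j\zeta_{ji}\le1$, we find that (b) of Theorem \ref{crit} holds with $N=1$ and $\rho(y,x)=2K|x-y|$. Links also give (a), because $\diam B_j=O(\delta_j)$. Moreover $R^{k-1}\ge4$.

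Apply \eqref{rep} both to $\phi\in\cE_\lambda$ and to $w\in\cE_0$. We get $\osc(\phi-w)\le4C\delta_j$ whenever $j$ is large and $\lambda\le\theta\delta_j^k$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
For (i) choose $\sigma_2=1$. For (ii) choose $\sigma_2>\sigma$ with $\beta=1/(2(n'+\sigma_2)-1)$. Let $f$ satisfy \eqref{good}. The perturbed problem satisfies (A5) with exponent $2$.

Suppose that $m(f+1)>m(f)$, as is always the case for (I). If $n\le2$, there is a critical loop by Theorem \ref{T2} (ii). Lemma \ref{holder} gives $\kappa(\lambda)=O(\lambda^{1/2})$, and it gives (A6) with $Z$ a single point of the loop. So $e(t)=O(1/t)$ by Theorem \ref{T2} (i). For general $n$, Lemma \ref{holder} and \eqref{imp1} give $e(t)=O(t^{-\beta})$.

There remains problem (II) with $m(f+1)=m(f)$. The concave nondecreasing function $r\mapsto m(f+r)$ is then constant on $[0,\infty)$. Let $p_0$ be the minimum point of $H$. If $r$ is so large that $g+f+r\ge\gamma\cdot p_0$, then along every path
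\[
L(-v)+(g+f+r)l\ge-H(p_0)-p_0\cdot\dot\eta ,
\]
with equality when $v=0$ and $l=0$. By \eqref{mf}, the critical value is therefore $H(p_0)$, and every point is an equilibrium. For $\lambda\le1$, each $\phi\in\cE_\lambda$ satisfies $H(D\phi)\le H(p_0)+\lambda$ a.e., whence $|D\phi-p_0|\le C\lambda^{1/2}$. So the solutions are the functions $p_0\cdot x+\text{const}$, condition (A6) holds, and $\kappa(\lambda)=O(\lambda^{1/2})$. Theorem \ref{T2} (i) gives $e(t)=O(1/t)$. This suffices for (ii) as well, since there $\beta<1$.

The optimality in (i) follows from Proposition \ref{ex2}, because prevalent sets are dense.
\end{proof}

\section{Remarks on optimality}\label{S:opt}

\begin{prop}\label{ex1}
Let $n\ge2$, $q>1$ and $0<\alpha\le1$. Let $\Omega$ be the unit ball, $\gamma=\nu$ and $g=0$. There is a Hamiltonian satisfying {\rm (A1)}, {\rm (A2)} and both {\rm (A5)$_\pm$} with exponent $q$, for which $\kappa(\lambda)=O(\lambda^\alpha)$ and $\liminf_{t\to\infty}t^{\alpha/(q-\alpha)}e(t)>0$.
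\end{prop}

\begin{proof}
For $\rho=1,\frac12,\frac14,\dots$ let $h=\rho^{1/\alpha-1}$ on $[2\rho/3,\rho]$, and interpolate $h$ linearly on the rest of $(0,1]$. Let $\omega(r)=r^q/(2q)$ on $[0,1]$, continued with slope $1/2$. The function $\Phi(y)=y+\omega(|y|)$ is convex and increasing, with $\Phi'(0)=1$. Set
\begin{gather*}
b(x)=h(|x|)(-x_2,x_1,0,\dots,0),\qquad b(0)=0,\\
G(x,p)=\max\{b(x)\cdot p,\ |p|-1\},\qquad H=\Phi\circ G .
\end{gather*}
Constants solve \eqref{EP} with $c=0$. Where $H=0$, the subgradients $\xi$ of $H$ are those of $G$. Hence $H(x,p+p')\ge\Phi(\xi\cdot p')$ there, which gives (A5)$_\pm$.

By rotations we mean those of the $(x_1,x_2)$-plane. Every rotation invariant $1$-Lipschitz function is a solution. Indeed, a test gradient $p$ at $x$ satisfies $b(x)\cdot p=0$, so $H(x,p)\ge0$. For a test function touching from above we also have $|p|\le1$, unless $x\in\pl\Omega$ and $\nu\cdot p\le0$; this is seen by moving from $x$ in the direction $-p$.

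Let $\phi\in\cE_\lambda$, with $\lambda\le1$ and $\phi(0)=0$. Then $|D\phi|\le1+\lambda$ and $b\cdot D\phi\le\lambda$ a.e. So the oscillation of $\phi$ on a rotation orbit in $\{|x|=r\}$ is at most $C\min\{r,\lambda/h(r)\}\le C\lambda^\alpha$. The rotation average of $\phi$, divided by $1+\lambda$, is thus a solution within $C\lambda^\alpha$ of $\phi$. Hence $\kappa(\lambda)=O(\lambda^\alpha)$. The case $\lambda=0$ shows that all solutions are rotation invariant.

Take $\chi\in C_c^\infty((2/3,1))$ with $\chi(3/4)=1$. For dyadic $\rho$ put
\[
\psi(x,t)=a\chi(|x|/\rho)\big(x_1\cos(h(\rho)t)+x_2\sin(h(\rho)t)\big),
\]
with $a>0$ independent of $\rho$ and so small that $|D\psi|\le1/2$. Then $G(x,D\psi)=b\cdot D\psi=-\psi_t$ and $|\psi_t|\le\rho^{1/\alpha}$. Therefore $0\le\psi_t+H(x,D\psi)\le\rho^{q/\alpha}$. For $u_0=\psi(\cdot,0)$, comparison gives
\[
\psi-\rho^{q/\alpha}t\le u\le\psi .
\]
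At each time, $\psi$ takes both values $\pm3a\rho/4$ on one orbit, and $u_\infty$ is constant on that orbit. So $2e(t)\ge3a\rho/2-\rho^{q/\alpha}t$. Now choose the largest dyadic $\rho$ with $\rho^{(q-\alpha)/\alpha}t\le a/2$.
\end{proof}

For $n=2$ and $\alpha\le1/q$, this example also shows that (A6), and the equivalence in Theorem \ref{T2} (i), can fail in the plane without the proviso in Theorem \ref{T2} (ii).

In the next example the oblique reflection keeps a critical loop on the boundary, and this persists under all small continuous perturbations. We do not normalize $c$.

\begin{prop}\label{ex2}
Let $\Omega$ be the unit disk, $\nu^\perp$ the counterclockwise unit tangent, $\gamma=\nu+\nu^\perp$ and $H=\frac12|p|^2-V(x)$. If $\|V\|$ and $\|g+1\|$ are small enough, then $\liminf_{t\to\infty}t\,e(t)>0$.
\end{prop}

\begin{proof}
Let $\theta$ be the polar angle. On $\pl\Omega$ set
\[
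G(\theta,y)=\tfrac12y^2+\tfrac12(g-y)^2-V .
\]
This is the value of $H$ at $p=(g-y)\nu+y\nu^\perp$, a vector with $\gamma\cdot p=g$. For $c$ near $1/2$, the equation $G(\theta,y)=c$ has a root $y(\theta)$ near $0$, increasing in $c$. Choose $c$ so that $\int_0^{2\pi}y\,d\theta=0$. The function $b=2y-g$ is close to $1$. Put
\[
W(\theta)=\int_0^\theta y,\qquad\vartheta(\theta)=\int_0^\theta\frac1b,\qquad P=\vartheta(2\pi).
\]
The motion $\dot\theta=-b(\theta)$ on $\pl\Omega$, with $v=-p$ and $l=y-g>0$, is a loop of duration $P$. Along it,
\[
L(\eta,-v)+gl+c=|p|^2+gl=yb=-\frac{d}{ds}W(\theta).
\]
So its action is $-cP$.

Let $\Psi(\theta,t)=-\ep\cos\big(2\pi(\vartheta(\theta)-t)/P\big)$. Then $\Psi_t=-b\Psi_\theta$, and $\Psi_\theta^2\le C_0\ep^2$ for a constant $C_0$. We claim that, for small $\ep\ge0$, the $C^1$ function
\[
\psi(x,t)=|x|^2\big(W(\theta)+\Psi(\theta,t)\big)-(c+C_0\ep^2)t
\]
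is a subsolution. In $\Omega$ this is clear, since $D\psi$ is small and $\psi_t$ is close to $-1/2$. On $\pl\Omega$, the gradient of a test function touching from above is $p=r\nu+\psi_\theta\nu^\perp$ with $r\le\nu\cdot D\psi$. If $\gamma\cdot p>g$, then $r>g-\psi_\theta$. The last number is close to $-1$, so $|r|\le|g-\psi_\theta|$. Hence
\[
\psi_t+H(x,p)\le\psi_t+G(\theta,y+\Psi_\theta)=\Psi_t+b\Psi_\theta+\Psi_\theta^2-C_0\ep^2\le0 ,
\]
as claimed. The case $\ep=0$, together with the loop, shows that $c$ is the critical value.

Take $u_0=\psi(\cdot,0)$ and $z=(1,0)$. Repeating the loop gives $u_\infty(z)\le u_0(z)=-\ep$. Given $t$, choose $t'\in[t,t+P]$ with $t'/P-1/2\in\mathbb Z$. By comparison, $u(z,t')+ct'\ge\ep-C_0\ep^2t'$. Therefore
\[
e(t)\ge e(t')\ge2\ep-C_0\ep^2(t+P).
\]
For large $t$ we may take $\ep=1/(C_0(t+P))$, which gives $e(t)\ge1/(C_0(t+P))$.
\end{proof}

Finally, the words ``almost every'' cannot be removed from Theorem \ref{T4} for problem (I). (Slow examples for the vanishing discount problem are given in \cite{Ni}.) Let $g=0$ and $H=\frac12|p|^2-V$, and take disjoint closed balls in $\Omega$ with centers $x_j$ and radii $r_j$. Let
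\[
V=\sum_j(V_j+\lambda_j\chi_j),
\]
where $V_j$ and $\chi_j$ are smooth and nonnegative, $V_j$ is positive exactly on $\{r_j/2<|x-x_j|<r_j\}$, $\chi_j$ is positive exactly on $\{|x-x_j|<r_j\}$, and $\chi_j(x_j)=1$. If the $V_j$ and the numbers $\lambda_j>0$ decrease fast enough, $V$ is smooth. Since $\min V=0$, we have $c=0$.

For $u_0=0$, resting at $x_j$ gives $u(x_j,t)\le\lambda_jt$. A path from $x_j$ which stays in $\{|x-x_j|\le3r_j/4\}$ has action growing at least linearly in time. A path which leaves this ball has action at least some $d_j>0$, depending on $V_j$ but not on $\lambda_j$. Hence $u_\infty(x_j)\ge d_j$ and
\[
e\big(d_j/(2\lambda_j)\big)\ge d_j/2 .
\]
The $\lambda_j$ can be taken as small as we wish. So $e$ can be made to exceed, along a sequence of times, any prescribed function tending to $0$.

\end{document}
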